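\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{Highly connected symmetric frameworks are globally rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vill\'anyi (2025) proved that generic frameworks on $d(d+1)$-connected graphs are globally rigid in $\R^d$. A symmetric framework is not generic, and a second framework with the same edge lengths need not be symmetric. We show that, for every point group $\Gamma$ acting freely on the vertices, connectivity $|\Gamma|(d+9)^2$ makes every symmetry-generic framework infinitesimally rigid and globally rigid in the ordinary sense. Here edges within a vertex orbit are not counted. The leading term $|\Gamma|d^2$ is best possible for cyclic groups of every order. We also prove analogues for periodic and crystallographic frameworks.
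\end{abstract}

\noindent {\em Key words}: global rigidity; symmetric framework; periodic framework; highly connected graphs.

\section{Introduction}\label{sec:intro}

A \emph{framework} $(\tilde G,p)$ in $\R^d$ consists of a simple graph $\tilde G=(\tilde V,\tilde E)$ and a \emph{placement} $p:\tilde V\to\R^d$. We write $p_x$ for $p(x)$. A placement $q$ is \emph{equivalent} to $p$ if
\begin{equation}\label{eq:length}
\|q_x-q_y\|=\|p_x-p_y\|
\end{equation}
for all edges $xy$, and \emph{congruent} to $p$ if this holds for all pairs $x,y$. The framework is \emph{globally rigid} if every equivalent placement in $\R^d$ is congruent to $p$. A map $u:\tilde V\to\R^d$ is an \emph{infinitesimal motion} if
\begin{equation}\label{eq:strain}
\langle p_x-p_y,u_x-u_y\rangle=0
\end{equation}
for all edges $xy$. It is \emph{trivial} if it is induced by an infinitesimal isometry of $\R^d$, and the framework is \emph{infinitesimally rigid} if it has no other infinitesimal motions.

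Suppose that $p$ is \emph{generic}, that is, its coordinates are algebraically independent over $\mathbb Q$. In the plane, 6-connectivity then implies rigidity, by a theorem of Lov\'asz and Yemini \cite{LY}, and global rigidity, by a theorem of Jackson and Jord\'an \cite{JJ}. Vill\'anyi \cite{V} showed that $d(d+1)$-connectivity implies both properties in $\R^d$. This settled conjectures from \cite{LY} and \cite{CJW}.

Molecules, crystals and engineered structures are often symmetric, and so these results do not apply to them. Such a structure can be studied under \emph{forced} symmetry, where only symmetric deformations are allowed, or under \emph{incidental} symmetry, where all deformations are allowed. Kaszanitzky and Schulze \cite{KS} found sharp connectivity conditions for both kinds of infinitesimal rigidity, for those plane point groups where a Laman-type theorem was available. They asked for such conditions for the other point groups, for higher dimensions, and for periodic frameworks.

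Work on the global rigidity of symmetric frameworks has concentrated on forced symmetry. See \cite{KST,KKS,DSTT} for periodic frameworks, and the recent paper of Cruickshank, Kir\'aly, Schulze and Tanigawa \cite{CKST} for point groups. These results do not exclude an equivalent placement that breaks the symmetry. The usual tools for excluding one, namely the stress criterion \cite{C,GHT} and Tanigawa's vertex deletion argument \cite{T}, need the whole placement to be generic. We know of no earlier connectivity condition for global rigidity under incidental symmetry in any dimension $d\geq2$.

In this paper we give such a condition for all point groups in all dimensions (Theorem~\ref{thm:point}), and we show that it is asymptotically sharp (Proposition~\ref{prop:sharp}). It also yields infinitesimal rigidity, so it answers the question of \cite{KS} on point groups with a stronger conclusion. For periodic frameworks we show that connectivity of order $md^2$ excludes all other placements that are periodic under a given sublattice of index $m$, even when the lattice is allowed to deform (Theorem~\ref{thm:main}).

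The proof builds on Vill\'anyi's random ordering argument. A set containing one vertex from each orbit is generic, so his count can be applied to it. If these vertices are chosen independently, however, the factor $|\Gamma|$ is lost twice: once in the degrees, and once in the chance of keeping the few edges that leave a large rigid part. The new ingredient is a dependent choice, in which a small proportion of the orbits supplies the degrees and the others are aligned so as to keep these edges.

Section~\ref{sec:sym} fixes the terminology. Section~\ref{sec:results} states the results and gives the examples. In Section~\ref{sec:tied} we study the pairs of vertices whose distance is determined by the edge lengths, and in Section~\ref{sec:proof} we complete the proof.

\section{Rigidity of symmetric frameworks}\label{sec:sym}

\subsection{Symmetric graphs}

Throughout, $d\geq2$ and $\Gamma$ is a finitely generated group. A graph $\tilde G$ is \emph{$\Gamma$-symmetric} if $\Gamma$ acts on it by automorphisms, freely on $\tilde V$ and with finitely many vertex orbits. The word \emph{orbit} always means a $\Gamma$-orbit of vertices. We write $\tilde G^\circ$ for the graph obtained by deleting all edges whose ends lie in the same orbit. In the quotient gain graph $(G,\psi)$ of $\tilde G$ (see \cite{KS}), these edges correspond to the loops.

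Let $\Delta$ be a normal subgroup of $\Gamma$ of finite index $m$. We call the $\Delta$-orbits of vertices \emph{blocks}. Each orbit consists of $m$ blocks, which $\Gamma$ permutes transitively. A $\Gamma$-symmetric graph is \emph{$K$-connected modulo $\Delta$} if it has at least $K$ blocks and stays connected whenever fewer than $K$ blocks are deleted. If $\Delta$ is trivial, then the blocks are single vertices and every $K$-connected graph has this property.

\subsection{Symmetric frameworks}

Let $\tau$ be a homomorphism from $\Gamma$ to the isometry group of $\R^d$. If $\Gamma$ is finite and $\tau$ embeds it in $O(\R^d)$, we call $\Gamma$ a \emph{point group}. A placement $p$ is \emph{$\Gamma$-symmetric} if
\[
p(\gamma x)=\tau(\gamma)p(x)\qquad\text{for all }\gamma\in\Gamma,\ x\in\tilde V .
\]
Let $\mathbb Q_\Gamma$ be the field generated by the coefficients of the affine maps $\tau(\gamma)$. A $\Gamma$-symmetric placement is \emph{$\Gamma$-generic} if the coordinates of a set of orbit representatives are algebraically independent over $\mathbb Q_\Gamma$. This does not depend on the representatives chosen.

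\subsection{Relaxing the symmetry}\label{subsec:relax}

We compare $p$ with placements that retain only the symmetry of $\Delta$. There are two settings.

\begin{enumerate}
\item[(a)] \emph{Fixed representation.} The homomorphism $\tau$ is arbitrary and $p$ is $\Gamma$-generic. A placement $q$ is \emph{admissible} if $q(\delta x)=\tau(\delta)q(x)$ for all $\delta\in\Delta$ and $x\in\tilde V$. We put $\F=\mathbb Q_\Gamma$.
\item[(b)] \emph{Flexible lattice.} Here $\Gamma=\Z^r$ with $1\leq r\leq d$, and $\tau$ acts by translations. The placement $p$ is \emph{generic periodic}: it is $\Gamma$-symmetric, and the coordinates of the orbit representatives and of the $r$ generating translations are together algebraically independent over $\mathbb Q$. A placement $q$ is \emph{admissible} if there is a homomorphism $M:\Delta\to\R^d$ such that $q(\delta x)=q(x)+M(\delta)$ for all $\delta\in\Delta$ and $x\in\tilde V$. We put $\F=\mathbb Q$.
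\end{enumerate}

In both settings the admissible placements form an affine space containing $p$. An infinitesimal motion $u$ is \emph{admissible} if $p+u$ is an admissible placement. Any $d+1$ vertices from distinct orbits have affinely independent positions under $p$.

If $\Delta=\Gamma$, then we are in the case of forced symmetry. If $\Gamma$ is finite and $\Delta$ is trivial, then all placements and all infinitesimal motions are admissible.

\section{Sufficient connectivity conditions for global rigidity}\label{sec:results}

\subsection{Point groups}

Our main result is the following.

\begin{thm}\label{thm:point}
Let $\Gamma$ be a point group in $\R^d$, and let $\tilde G$ be a $\Gamma$-symmetric graph such that $\tilde G^\circ$ is $|\Gamma|(d+9)^2$-connected. Then every $\Gamma$-generic framework $(\tilde G,p)$ is globally rigid and infinitesimally rigid in $\R^d$.
\end{thm}

This is the case of Theorem~\ref{thm:main}(a) in which $\Delta$ is trivial.

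The graph $\tilde G^\circ$ cannot be replaced by $\tilde G$. To see this, let $R$ be a rotation of order $m\geq3$ in a coordinate plane, and let $\tilde G$ be the Cartesian product of $K_n$ with the cycle on $\Z_m$. This graph is $n$-connected. A $\Z_m$-generic placement has the form $p(v,i)=R^ip_v$. The placement $q(v,i)=R^{-i}p_v$ is equivalent to $p$, but it is not congruent to $p$, because $\|p_v-Rp_w\|\neq\|p_v-R^{-1}p_w\|$ for $v\neq w$. For large $n$, generic frameworks on the same graph are globally rigid by \cite{V}.

Next we adapt the examples of \cite{LY} to show that the bound in Theorem~\ref{thm:point} is sharp up to a factor $1+O(1/d)$, uniformly in the order of the group.

\begin{prop}\label{prop:sharp}
For all $d\geq2$ and $m\geq1$ there are a cyclic point group $\Gamma$ of order $m$ and an $m(d^2-3d+3)$-connected $\Gamma$-symmetric graph $\tilde G=\tilde G^\circ$ such that no $\Gamma$-generic framework on $\tilde G$ is globally rigid.
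\end{prop}

\begin{proof}
Let $\Gamma$ be generated by the rotation through $2\pi/m$ in the first two coordinates. Put $c=1+\binom{d-1}{2}$ and $\ell=2c-1=d^2-3d+3$. Replace each vertex of $K_{\ell,\ell}$ by a \emph{body} consisting of $\ell+d+1$ orbits, in which any two vertices from different orbits are adjacent. Replace each edge by a $\Gamma$-invariant perfect matching between an orbit of one body and an orbit of the other, using no orbit twice.

Deleting fewer than $m\ell$ vertices leaves every body connected and destroys fewer than $m\ell$ matching edges. Since $K_{\ell,\ell}$ is $\ell$-edge-connected, $\tilde G$ is $m\ell$-connected.

Suppose that $d\geq3$. The infinitesimal rotations of the first two coordinates and the infinitesimal isometries of the last $d-2$ coordinates span a $c$-dimensional space whose elements commute with $\Gamma$. Assign an element of this space to each body. Each matching imposes one linear condition, so the assignments that give infinitesimal motions form a space of dimension at least $2\ell c-\ell^2=\ell>c$. Hence one of them is not constant. As each body affinely spans $\R^d$, it gives a non-trivial $\Gamma$-symmetric infinitesimal motion. For a $\Gamma$-generic framework, the existence of such a motion implies that of a non-trivial continuous motion \cite{S,SW}.

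If $d=2$, there are two bodies and one matching. Let $\alpha$ and $\beta$ be the polar angles of the ends of a matching edge. Rotating the second body about the origin through $2(\alpha-\beta)$ gives an equivalent placement that is not congruent to $p$.
\end{proof}

\subsection{Periodic and crystallographic frameworks}

In the general result the order of the group is replaced by the index of the symmetry that is retained.

\begin{thm}\label{thm:main}
Let $\tilde G$ be a $\Gamma$-symmetric graph, and let $\Delta$ be a normal subgroup of $\Gamma$ of finite index $m$. Suppose that either
\begin{enumerate}
\item[(a)] we are in the fixed representation setting and $\tilde G^\circ$ is $m(d+9)^2$-connected modulo $\Delta$, or
\item[(b)] we are in the flexible lattice setting and $\tilde G^\circ$ is $3m(d+9)^2$-connected modulo $\Delta$.
\end{enumerate}
Then every admissible placement equivalent to $p$ is congruent to $p$, and every admissible infinitesimal motion of $(\tilde G,p)$ is trivial.
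\end{thm}

For example, let $\Gamma$ be a space group and let $\Delta$ be its translation subgroup. Part (a) then says that the edge lengths determine the crystal among all periodic structures with the same unit cell, whether or not they have the symmetry $\Gamma$. Part (b) gives a condition purely on the quotient gain graph, as suggested in \cite{KS}.

\begin{cor}\label{cor:gain}
Let $(G,\psi)$ be the quotient $\Z^r$-gain graph of $\tilde G$, and suppose that it has more than $K$ vertices. Suppose also that deleting all loops and any set of fewer than $K$ vertices leaves a connected graph in which the gains of the closed walks generate $\Z^r$. Let $p$ be generic periodic. Then $p$ is congruent to every equivalent placement that is periodic, with any lattice, under a subgroup of index at most $K/(3(d+9)^2)$.
\end{cor}

\begin{proof}
The hypothesis says that $\tilde G^\circ$ stays connected when fewer than $K$ orbits are deleted. In particular, each vertex has neighbours in at least $K$ other orbits. Let $\Delta$ have finite index, and let $S$ be a union of fewer than $K$ blocks. Then $\tilde G^\circ-\Gamma S$ is connected, and each vertex of $\Gamma S$ has a neighbour in it. So $\tilde G^\circ$ is $K$-connected modulo $\Delta$, and Theorem~\ref{thm:main}(b) applies.
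\end{proof}

\section{Tied pairs and transversals}\label{sec:tied}

For the rest of the proof we fix $(\tilde G,p)$ and $\Delta$ as in Theorem~\ref{thm:main}. We put
\[
D=d+9,\qquad k=D^2\ \text{ in case (a)},\qquad k=3D^2\ \text{ in case (b)},
\]
so that $\tilde G^\circ$ is $mk$-connected modulo $\Delta$.

\subsection{Tied pairs}

Call two vertices $x,y$ \emph{tied} if (\ref{eq:length}) holds for every admissible placement $q$ equivalent to $p$, and (\ref{eq:strain}) holds for every admissible infinitesimal motion $u$. Adjacent vertices are tied. A \emph{clique} is a set of pairwise tied vertices; it need not induce a complete subgraph of $\tilde G$.

Since $\Delta$ is normal, the map $q\mapsto\tau(\gamma)^{-1}\circ q\circ\gamma$ is an affine bijection of the space of admissible placements for each $\gamma\in\Gamma$. It fixes $p$ and preserves equivalence to $p$, and its linear part preserves admissible infinitesimal motions. Hence being tied is a $\Gamma$-invariant relation, although the individual placements $q$ need not be $\Gamma$-symmetric.

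On a clique that affinely spans $\R^d$ under $p$, each admissible equivalent placement agrees with the image of $p$ under an isometry. Likewise, each admissible infinitesimal motion agrees there with a trivial one. Thus Theorem~\ref{thm:main} will follow once we show that $\tilde V$ is a clique. Isometries and infinitesimal isometries are determined by their values at $d+1$ affinely independent points, so we also obtain the following.

\begin{lem}\label{lem:merge}
If the intersection of two cliques meets at least $d+1$ orbits, then their union is a clique. \qed
\end{lem}

\subsection{The rank of a transversal}

A \emph{transversal} is a union $U$ of blocks containing at most one block from each orbit. The restriction to $U$ of an admissible placement $q$ is described by the following free \emph{parameters}: the coordinates of one vertex from each block of $U$ and, in case (b), the coordinates of the images under $M$ of a basis of $\Delta$. For $x,y\in U$, the function
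\[
\lambda_{xy}(q)=\|q_x-q_y\|^2
\]
is a polynomial over $\F$ in these parameters. At $q=p$ the parameters of $U$ are algebraically independent over $\F$.

Let $F(U)$ be the field generated over $\F$ by the numbers $\lambda_{xy}(p)$, where $x,y\in U$ are tied. The \emph{rank} $\rho(U)$ is the transcendence degree of $F(U)$ over $\F$. If $U$ has $n$ blocks, then counting parameters gives
\begin{equation}\label{eq:upper}
\rho(U)\leq dn\ \text{ in case (a)},\qquad \rho(U)\leq dn+d^2\ \text{ in case (b)}.
\end{equation}

The next lemma takes the place of the Henneberg operations in \cite{V}. Its second part is a variant of an argument of Tanigawa \cite{T}; see also \cite{KKS} and \cite{JV}.

\begin{lem}\label{lem:rank}
Let $U$ be a transversal, and let $x$ be a vertex whose orbit does not meet $U$. Let $S\subseteq U$ be a set of vertices from distinct orbits, all tied to $x$. Then
\[
\rho(U\cup\Delta x)\geq\rho(U)+\min\{d,|S|\}.
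\]
If $|S|\geq d+1$ and $S$ is not a clique, then $\rho(U\cup\Delta x)\geq\rho(U)+d+1$.
\end{lem}

\begin{proof}
Put $F=F(U)$, and let $L\supseteq F$ be the field generated over $\F$ by the parameters of $U$ at $p$. The coordinates of $p_x$ are algebraically independent over $L$. For any $j\leq d$ vertices $y\in S$, the vectors $p_x-p_y$ are linearly independent. By the Jacobian criterion, the corresponding numbers $\lambda_{xy}(p)$ are algebraically independent over $L$. They lie in $F(U\cup\Delta x)$, which proves the first claim.

For the second claim, choose distinct $y_0,\dots,y_d\in S$ that do not form a clique, and put $s_i=\lambda_{xy_i}(p)$. It suffices to show that $s_0,\dots,s_d$ are algebraically independent over $F$. Suppose that they are not. Put $t=(t_1,\dots,t_d)$, where $t_i=s_0-s_i$.

Let $q$ be an admissible placement equivalent to $p$. Put $z=q_x-q_{y_0}$ and $v_i=q_{y_i}-q_{y_0}$. Let $A(q)$ be the Gram matrix of $v_1,\dots,v_d$, and let $a(q)$ be its diagonal. Since $x$ is tied to each $y_i$, we have $\|z\|^2=s_0$ and
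\begin{equation}\label{eq:linear}
2\langle z,v_i\rangle=t_i+a_i(q)\qquad(1\leq i\leq d).
\end{equation}
If $A(q)$ is invertible, it follows that
\begin{equation}\label{eq:quadric}
4s_0=(t+a(q))^\top A(q)^{-1}(t+a(q)).
\end{equation}

First take $q=p$. The vectors $v_i$ form a basis and have coordinates in $L$, so (\ref{eq:linear}) shows that $t_1,\dots,t_d$ are algebraically independent over $L$. By our assumption, $s_0$ is therefore algebraic over $F(t)$. Let $\partial$ be a derivation of $L$ that vanishes on $F$, and extend it to $L(t)$ by $\partial t_i=0$. Then $\partial s_0=0$, so by (\ref{eq:quadric}) the derivation $\partial$ kills all entries of $A(p)^{-1}$. In characteristic zero, an element of $L$ that is killed by all such derivations is algebraic over $F$. Hence all the numbers $\lambda_{y_iy_j}(p)$ are algebraic over $F$.

Fix $i$ and $j$, and clear denominators in the minimal polynomial of $\lambda_{y_iy_j}(p)$ over $F$. We obtain tied pairs $e_1,\dots,e_h$ in $U$ and a polynomial $P$ over $\F$ such that $\lambda_{y_iy_j}(p)$ is a simple root of the non-zero polynomial $P(\lambda_{e_1}(p),\dots,\lambda_{e_h}(p),\,\cdot\,)$. As the parameters of $U$ at $p$ are algebraically independent, the identity
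\begin{equation}\label{eq:identity}
P(\lambda_{e_1},\dots,\lambda_{e_h},\lambda_{y_iy_j})=0
\end{equation}
holds on all admissible placements. Differentiating it at $p$ shows that every admissible infinitesimal motion satisfies (\ref{eq:strain}) for the pair $y_i,y_j$.

Now let $q$ be any admissible placement equivalent to $p$. The pairs $e_1,\dots,e_h$ are tied, so (\ref{eq:identity}) shows that $\lambda_{y_iy_j}(q)$ is a root of the same non-zero polynomial. Thus the entries of $A(q)$ are algebraic over $F$. If $A(q)$ were singular, it would have a non-zero real kernel vector $c$ with entries algebraic over $F$. Then $\sum c_iv_i=0$, and (\ref{eq:linear}) would give $\sum c_i(t_i+a_i(q))=0$. This is impossible, since the $t_i$ are algebraically independent over the algebraic closure of $L$.

So (\ref{eq:quadric}) holds for both $p$ and $q$. By the same independence, the two right-hand sides are equal as polynomials in $t$. Comparing quadratic terms gives $A(q)=A(p)$. Hence $y_0,\dots,y_d$ form a clique, a contradiction.
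\end{proof}

\subsection{Removing orbits whose neighbourhoods are cliques}

As in \cite{LY,V}, we delete vertices whose neighbourhood is a clique. Whole orbits have to be deleted, and some pairs within an orbit have to be kept as edges in order to preserve connectivity.

\begin{lem}\label{lem:reduce}
Suppose that $\tilde V$ is not a clique. Then there are a union $W$ of at least $k$ orbits and finite sets $N_x\subseteq W\setminus\Gamma x$, for $x\in W$, with the following properties:
\begin{enumerate}
\item[(i)] $N_{\gamma x}=\gamma N_x$ for all $\gamma\in\Gamma$;
\item[(ii)] every vertex of $N_x$ is tied to $x$, and $N_x$ is not a clique;
\item[(iii)] $N_x$ contains at most one vertex from each block, and $|N_x|\geq m(k-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a union $W$ of orbits, define a $\Gamma$-symmetric graph $H_W$ on $W$ as follows. Vertices in different orbits are adjacent if they are tied. Distinct vertices in the same orbit are adjacent if they lie in a common clique $Q\subseteq W$ that meets at least $d+2$ orbits.

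Choose $W$ minimal such that $W$ is not a clique and $H_W$ is $mk$-connected modulo $\Delta$. Such a set exists because $H_{\tilde V}$ contains $\tilde G^\circ$, and it has at least $k$ orbits. For $x\in W$, let $N(x)$ be the set of vertices of $W\setminus\Gamma x$ that are tied to $x$.

The set $N(x)$ meets at least $m(k-1)$ blocks. Otherwise we could delete the blocks that it meets, together with the $m-1$ blocks of $\Gamma x\setminus\Delta x$. This removes at most $mk-2$ blocks and separates $\Delta x$ from another block. In particular, $N(x)$ meets at least $k-1\geq d+2$ orbits.

We claim that $N(x)$ is not a clique. Suppose that it is, and put $W'=W\setminus\Gamma x$. Then $N(x')\cup\{x'\}$ is a clique for each $x'\in\Gamma x$. We make three observations.

First, $W'$ is not a clique. Otherwise Lemma~\ref{lem:merge} would show that $W'\cup\{x'\}$ is a clique for each $x'\in\Gamma x$, and then that $W$ is a clique.

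Second, if $x',x''\in\Gamma x$ are adjacent in $H_W$, then $N(x')=N(x'')$. Indeed, they lie in a clique that meets at least $d+1$ other orbits, so $N(x')\cap N(x'')$ meets at least $d+1$ orbits. By Lemma~\ref{lem:merge}, the set $N(x')\cup N(x'')\cup\{x',x''\}$ is a clique.

Third, each $N(x')$ induces a complete subgraph of $H_{W'}$. Moreover, every edge of $H_W$ with both ends in $W'$ is an edge of $H_{W'}$. For if the clique $Q$ that defines such an edge contains a vertex $x'\in\Gamma x$, then both ends of the edge lie in $N(x')$.

Consider a path in $H_W$ with both ends in $W'$. By the second observation, each maximal subpath in $\Gamma x$ is preceded and followed by vertices of a single set $N(x')$. By the third, we can omit these subpaths and obtain a path in $H_{W'}$. Hence $H_{W'}$ stays connected when fewer than $mk$ blocks are deleted.

The minimality of $W$ now implies that $W'$ has fewer than $mk$ blocks. So $W$ has exactly $mk$ blocks, and $W'$ has exactly $m(k-1)$. Deleting all blocks of $W$ except $\Delta x$ leaves a connected graph. By the second observation, $N(x)$ is therefore $\Delta$-invariant. It meets every block of $W'$, so $N(x)=W'$. This contradicts the first observation and proves the claim.

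Choose $y,y'\in N(x)$ that are not tied. If they lie in different blocks, let $N_x$ contain $y$, $y'$ and one vertex of $N(x)$ from each other block that $N(x)$ meets. If they lie in the same block, let $R$ contain one vertex of $N(x)$ from each other block that $N(x)$ meets. By Lemma~\ref{lem:merge}, the sets $R\cup\{x,y\}$ and $R\cup\{x,y'\}$ are not both cliques. So one of $R\cup\{y\}$ and $R\cup\{y'\}$ is not a clique, and we take it as $N_x$. We do this for one vertex in each orbit and define the remaining sets by (i).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The key step is the construction of a transversal of large rank.

\begin{lem}\label{lem:key}
Let $W$ and the sets $N_x$ be as in Lemma~\ref{lem:reduce}, and let $n\geq k$ be the number of orbits in $W$. Then $W$ contains a transversal $T$ with $n$ blocks such that $\rho(T)>dn$ in case (a), and $\rho(T)>dn+d^2$ in case (b).
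\end{lem}

\begin{proof}
For $x\in W$, choose a clique $C_x\subseteq N_x$ of maximum size and a vertex $f(x)\in N_x\setminus C_x$. We make these choices for one vertex in each orbit and extend them equivariantly. Then $f$ maps each orbit $X\subseteq W$ bijectively onto an orbit $X^+\neq X$, and it takes blocks to blocks.

\medskip\noindent\emph{The random transversal.}
Put $\theta=8D/k$, so that $\theta\leq8/D<1$. Give each orbit $X\subseteq W$ a uniformly random \emph{time} $\xi_X\in[0,1]$ and a uniformly random block $B_X\subseteq X$, all independently. Almost surely the times are distinct. Call $X$ \emph{early} if $\xi_X\leq\theta$, and \emph{late} otherwise. Call $X$ a \emph{follower} if $\theta<\xi_{X^+}<\xi_X$.

We select one block from each orbit, in order of increasing time.
\begin{itemize}
\item If $X$ is early, we select $B_X$.
\item If $X$ is a follower, we select the block that $f$ maps onto the selected block of $X^+$.
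\item Otherwise we select a block of $X$ that was fixed in advance.
\end{itemize}
Let $T$ be the union of the selected blocks. Fix a representative of every block in advance, and let $x_X$ be the representative of the selected block of $X$. Note that the selected blocks of the late orbits depend only on the times.

For $x\in W$ and $s\in[0,1]$, put
\[
S_s(x)=\{y\in N_x:\ y\in B_{\Gamma y}\ \text{ and }\ \xi_{\Gamma y}\leq s\}.
\]
By (iii), each orbit contributes at most one vertex to $S_s(x)$. Different orbits contribute independently, and each $y\in N_x$ belongs to $S_s(x)$ with probability $s/m$. For $s\leq\theta$ we have $S_s(x)\subseteq T$.

We define three random variables for each orbit $X$.
\begin{itemize}
\item $e_X=\max\{0,d-|S_{\xi_X}(x_X)|\}$ if $X$ is early, and $e_X=0$ otherwise.
\item $l_X=\max\{0,d-|S_\theta(x_X)|\}$ if $X$ is late, and $l_X=0$ otherwise.
\item $g_X=1$ if $X$ is a follower, $|S_\theta(x_X)|\geq d$, and $S_\theta(x_X)\cup\{f(x_X)\}$ is not a clique. Otherwise $g_X=0$.
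\end{itemize}
If $X$ is a follower, then $f(x_X)$ lies in a block selected before that of $X$. Its orbit is late, so it does not meet $S_\theta(x_X)$. Adding the blocks in order of time and applying Lemma~\ref{lem:rank} at each step, we obtain
\begin{equation}\label{eq:count}
\rho(T)\geq dn+\sum_X(g_X-e_X-l_X).
\end{equation}

Fix an orbit $X$ and a vertex $x\in X$. The vertex $x_X$ is determined by the times and by $B_X$. Given these data, the blocks $B_Y$ with $Y\neq X$ are independent and uniform, so their joint distribution is $\Gamma$-invariant. The sets $N_x$, the map $f$ and the relation of being tied all respect the action of $\Gamma$. Hence the expectations of $e_X$, $l_X$ and $g_X$ do not change if $x_X$ is replaced by $x$ in their definitions. We make this replacement.

Put $\kappa=|N_x|/m\geq k-1$. For $s,z\in[0,1]$ we have
\begin{equation}\label{eq:gen}
\E\,(1-z)^{|S_s(x)|}=\prod_Y\Bigl(1-zs\,\frac{|N_x\cap Y|}{m}\Bigr)\leq e^{-zs\kappa}.
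\end{equation}

\medskip\noindent\emph{The early loss.}
Put $Z=|S_1(x)|$, which does not depend on the times. Given $Z$, the number $|S_{\xi_X}(x)|$ is uniform on $\{0,\dots,Z\}$. By (\ref{eq:gen}), it takes any given value with probability at most
\[
\E\,\frac1{Z+1}=\int_0^1\E\,(1-z)^Z\,dz\leq\frac1\kappa .
\]
Therefore
\begin{equation}\label{eq:early}
\E\,e_X\leq\sum_{i=0}^{d-1}\frac{d-i}{\kappa}\leq\frac{d(d+1)}{2(k-1)}.
\end{equation}

\medskip\noindent\emph{The late loss.}
Put $\varepsilon_1=2^{d-1}e^{-4d-35}$. For integers $j\geq0$ we have $\max\{0,d-j\}\leq2^{d-1-j}$. Also
\[
\theta(\kappa-1)/2\geq\theta(k-2)/2=4D-\theta\geq4d+35 .
\]
So (\ref{eq:gen}) with $z=1/2$ gives
\begin{equation}\label{eq:late}
\E\,l_X\leq2^{d-1}e^{-\theta\kappa/2}\leq\varepsilon_1 .
\end{equation}

\medskip\noindent\emph{The gain.}
The orbit $X$ is a follower with probability $(1-\theta)^2/2$. Condition on this event, and write $S=S_\theta(x)$. The orbit $X^+$ now contributes nothing to $S$, and the other orbits behave as before. Thus (\ref{eq:gen}) holds for $S$ with $\kappa-1$ in place of $\kappa$. By Markov's inequality, the probability that $|S|\leq d-1$ is at most $2^{d-1}e^{-\theta(\kappa-1)/2}\leq\varepsilon_1$.

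It remains to bound the probability that $|S|\geq d$ and $S\cup\{f(x)\}$ is a clique. Consider a set $I\subseteq N_x$ of size $d-1$ such that $I\cup\{f(x)\}$ is a clique meeting $d$ distinct orbits. Let $C(I)$ be the union of all cliques in $N_x$ that contain $I\cup\{f(x)\}$. Any clique in $N_x$ remains a clique when $x$ is added. So by Lemma~\ref{lem:merge}, two cliques in $N_x$ whose intersection meets $d$ orbits have a clique as their union. In particular, $C(I)$ is a clique.

Since $f(x)\in C(I)\setminus C_x$, the maximality of $C_x$ shows that $C(I)\cup C_x$ is not a clique. Hence $C(I)\cap C_x$ meets at most $d-1$ orbits, and so has at most $m(d-1)$ vertices. As $|C(I)|\leq|C_x|$, we get
\[
m\kappa\geq|C(I)\cup C_x|\geq2|C(I)|-m(d-1).
\]
Thus $|N_x\setminus C(I)|\geq m(\kappa-d+1)/2$. At least $m(\kappa-3d+1)/2$ of these vertices lie outside the $d$ orbits of $I\cup\{f(x)\}$. By independence, the event $I\subseteq S\subseteq C(I)$ has probability at most
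\[
(\theta/m)^{d-1}e^{-\theta(\kappa-3d+1)/2}.
\]

If $|S|\geq d$ and $S\cup\{f(x)\}$ is a clique, then this event occurs for some $I$. There are at most $(m\kappa)^{d-1}/(d-1)!$ choices of $I$, and $w^{d-1}/(d-1)!\leq4^{d-1}e^{w/4}$ for $w\geq0$. The probability in question is therefore at most
\[
\frac{(\theta\kappa)^{d-1}}{(d-1)!}\,e^{-\theta(\kappa-3d+1)/2}
\leq4^{d-1}e^{-\theta\kappa/4+\theta(3d-1)/2}
\leq4^{d-1}e^{-\theta k/4+3\theta d/2}.
\]
Since $\theta k=8D$ and $\theta d\leq8$, this is at most $\varepsilon_2=4^{d-1}e^{-2d-6}$. We conclude that
\begin{equation}\label{eq:gain}
\E\,g_X\geq\tfrac12\bigl((1-\theta)^2-\varepsilon_1-\varepsilon_2\bigr).
\end{equation}

\medskip\noindent\emph{Comparing the gain with the losses.}
The quantity $3D^2(3\varepsilon_1+\varepsilon_2)$ is less than $0.07$ for $d=2$. It decreases with $d$, because $(12/11)^2\cdot4e^{-2}<1$. Hence $k(3\varepsilon_1+\varepsilon_2)<1$. Also $kd(d+1)/(k-1)<d(d+1)+1$. Combining (\ref{eq:early}), (\ref{eq:late}) and (\ref{eq:gain}), we obtain
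\[
2k\,\E(g_X-e_X-l_X)>k(1-\theta)^2-d(d+1)-2 .
\]

In case (a) we have $k(1-\theta)^2=(D-8)^2=(d+1)^2$. The right-hand side is then $d-1>0$, and (\ref{eq:count}) gives $\E\,\rho(T)>dn$.

In case (b) we have $k(1-\theta)^2\geq3D^2-16D$. The right-hand side is then at least $2d^2+37d+97>2d^2$. Each of the $n\geq k$ terms of the sum in (\ref{eq:count}) has expectation greater than $d^2/k$, so $\E\,\rho(T)>dn+d^2$.

In both cases some outcome gives the required transversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\tilde V$ is not a clique. Lemmas~\ref{lem:reduce} and~\ref{lem:key} then give a transversal that violates (\ref{eq:upper}). So $\tilde V$ is a clique. Since it affinely spans $\R^d$ under $p$, both conclusions follow.
\end{proof}

\section{Further work}

We have determined the connectivity threshold for global rigidity under point groups of order $m$ up to a factor $1+O(1/d)$, but not exactly. In the plane our constant is much larger than the sharp constants for infinitesimal rigidity in \cite{KS}. It would be interesting to know whether connectivity $|\Gamma|d(d+1)$ always suffices, as it does for the trivial group.

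The factor $|\Gamma|$ is necessary when connectivity is measured by deleting vertices. We do not know whether it is needed for global rigidity when whole orbits are deleted, as in Corollary~\ref{cor:gain}. Similarly, our periodic results do not exclude equivalent placements with a very large period or with no period at all. A different method seems to be required here, since for a large group every transversal may induce a sparse subgraph.

Finally, we assumed that the action is free. Theorem~\ref{thm:point} extends at once to other actions if the vertices with trivial stabiliser induce a framework satisfying its hypotheses and every other vertex has neighbours in $d+1$ distinct free orbits. The case where the connectivity depends on vertices lying on mirrors or rotation axes is not covered.

\end{document}
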